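\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Planar quasihyperbolic isometries]{A short proof of the classification of planar quasihyperbolic isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pandey recently determined all quasihyperbolic isometries between proper plane domains. We give a short elementary proof of this classification. It rests on one geometric fact: the pole of the M\"obius map osculating an isometry at $z$ lies on the line tangent to the largest disk about $z$ at any point where that disk touches the boundary. Once isometries are known to be conformal, the main tools are the open mapping theorem and the vanishing of a derivative at a minimum. The distance to the boundary is never differentiated, and no measure theory is used.
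\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Background and main result}
Let $\Omega\subsetneq\C$ be a domain and put $\delta_\Omega(z)=\dist(z,\partial\Omega)$. The \emph{quasihyperbolic distance} of Gehring and Palka \cite{GP76} is
\[
k_\Omega(z,w)=\inf_\gamma\int_\gamma\frac{|d\zeta|}{\delta_\Omega(\zeta)},
\]
where $\gamma$ runs through the rectifiable curves from $z$ to $w$ in $\Omega$. A Euclidean similarity, of either orientation, is an isometry from $\Omega$ onto its image. The question of which other isometries exist was settled by Pandey \cite{Pan26}, and the purpose of this note is to simplify the proof. We keep the notation of \cite{Pan26} for the exceptional domains.

\begin{example}
Given $\sigma,\theta\in\R$ and $0<\alpha\le2\pi$, consider the strip
\[
U_{\sigma,\theta,\alpha}=\{x+iy:\theta<y-\sigma x<\theta+\alpha\},
\]
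whose sides are parallel to $1+i\sigma$. No two of its points differ by a nonzero multiple of $2\pi i$. So $\exp$ maps it conformally onto a domain $D_{\sigma,\theta,\alpha}$, and we call the inverse map $L_{\sigma,\theta,\alpha}$. The domain $D_{\sigma,\theta,\alpha}$ is a sector if $\sigma=0$ and a logarithmic spiral sector otherwise.
\end{example}

\begin{theorem}[{Pandey \cite[Theorem 1.2]{Pan26}}]\label{thm:main}
Let $f$ be an isometry of $(\Omega,k_\Omega)$ onto $(\Omega',k_{\Omega'})$, where $\Omega,\Omega'\subsetneq\C$ are domains. Replace $f$ by $\overline f$ if it reverses orientation. Then $f$ has exactly one of the following forms, in which $A,B\in\C$, $A\ne0$, $p\in\partial\Omega$, $\theta\in\R$ and $0<\alpha\le2\pi$.
\begin{enumerate}
\item \textbf{Similarity.} $f(z)=Az+B$.
\item \textbf{Reciprocal map.} $\Omega=p+D_{0,\theta,\alpha}$ or $\Omega=\C\setminus\{p\}$, and
\[
f(z)=B+\frac{A}{z-p}.
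\]
\item \textbf{Spiral-sector map.} $\Omega=p+D_{\sigma,\theta,\alpha}$ with $\sigma\in\R\setminus\{0\}$, and
\[
f(z)=B+A\exp\bigl(\lambda_\sigma L_{\sigma,\theta,\alpha}(z-p)\bigr),
\qquad\lambda_\sigma=\frac{-1+i\sigma}{1+i\sigma}.
\]
\end{enumerate}
Conversely, each of these maps is a quasihyperbolic isometry of $\Omega$ onto $f(\Omega)$.
\end{theorem}

\subsection{Known results on quasihyperbolic isometries}
We quote only one result on the quasihyperbolic metric. It is also the starting point of \cite{Pan26}.

\begin{Thm}[{Martin and Osgood \cite[Theorem 2.6]{MO86}}]\label{thm:MO}
A quasihyperbolic isometry of one proper plane domain onto another is holomorphic or antiholomorphic.
\end{Thm}

Using curvature, H\"ast\"o \cite{H07} showed that on a $C^3$ domain other than a half-plane every isometry is a similarity. H\"ast\"o also noted the exceptional maps of sectors and punctured planes. Richard \cite{R19} found the domains on which an inversion is an isometry; see the account in \cite[Section 1.2]{Pan26}.

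As far as we know, the only earlier proof of Theorem~\ref{thm:main} is Pandey's. With $q=-2f'/f''$, it derives the identity
\begin{equation}\label{eq:pandey}
\nabla\delta_\Omega\cdot q=\delta_\Omega
\end{equation}
at the points where $\delta_\Omega$ is differentiable, using the differentiability theory of distance functions and the eikonal equation. Differentiating \eqref{eq:pandey} along shortest segments to the boundary shows that $q$ is affine. The longest step then shows that the flow of $q$ preserves $\Omega$. There the theorems of Rademacher and Fubini give a scaling law for $\delta_\Omega$ on almost every orbit for a short time. The law is extended to all orbits, then to maximal time intervals, and finally exit in finite time is excluded.

\subsection{Idea of the proof and organisation of the paper}
If $f'(z)\ne0$ and $f''(z)\ne0$, the M\"obius map that agrees with $f$ to second order at $z$ (the osculating map, see \cite{Thu86}) has its pole at
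\begin{equation}\label{eq:pole}
\Pi(z)=z+\frac{2f'(z)}{f''(z)}.
\end{equation}
Let $f$ be a holomorphic isometry, and take a disk in $\Omega$ that touches the boundary at $\xi$. Section~\ref{sec:tangent} shows, from one inequality between smooth functions, that
\begin{center}
\emph{$\Pi$ maps the radius ending at $\xi$ into the tangent line at $\xi$.}
\end{center}
In Section~\ref{sec:classification} we read off the theorem. The radius and the tangent are perpendicular, so $\Pi'$ is purely imaginary and hence constant. This determines $f$. It also shows that a fixed family of spirals (or rays) is tangent to every such disk at its point of contact. A single minimization then proves that $\Omega$ is a union of these curves.

The order of the steps is Pandey's, as are the ideas of differentiating along shortest segments and of using the spiral flow. Where $\delta_\Omega$ is differentiable, the displayed statement is equivalent to \eqref{eq:pandey}. The gain is that it concerns \emph{every} touching disk and does not involve $\nabla\delta_\Omega$. It can therefore be applied wherever a minimum happens to fall. This removes the regularity theory of $\delta_\Omega$, the null sets and the continuation argument. In addition, one logarithmic coordinate treats all the exceptional cases together, and reduces the converse to the symmetry of a strip under a reflection.

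\section{The tangent line property}\label{sec:tangent}

We write $v\cdot w=\operatorname{Re}(v\overline w)$ and regard gradients as complex numbers. Thus $\nabla\log|g|=\overline{g'/g}$ for a holomorphic function $g$ without zeros.

In this section and in Lemma~\ref{lem:affine}, $f:\Omega\to\Omega'$ is a surjective holomorphic quasihyperbolic isometry. When $\rho=|z-w|<\delta_\Omega(z)$, the definition of $k_\Omega$ gives
\[
\frac{\rho}{\delta_\Omega(z)+\rho}\le k_\Omega(z,w)\le\frac{\rho}{\delta_\Omega(z)-\rho}.
\]
So $k_\Omega(z,w)/|z-w|\to1/\delta_\Omega(z)$ as $w\to z$, and likewise in $\Omega'$. This yields the familiar relation
\begin{equation}\label{eq:density}
\delta_{\Omega'}(f(z))=|f'(z)|\,\delta_\Omega(z)\qquad(z\in\Omega).
\end{equation}
In particular $f'$ has no zeros. Define $\Pi$ by \eqref{eq:pole} on the open set $G=\{z\in\Omega:f''(z)\ne0\}$.

\begin{lemma}\label{lem:tangent}
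Let $a\in\Omega$, let $\xi$ be any point of $\partial\Omega$ nearest to $a$, and let $T$ be the line through $\xi$ perpendicular to $a-\xi$. Then $\Pi(z)\in T$ for every $z\in G$ on the segment $(\xi,a]$.
\end{lemma}

\begin{proof}
By continuity we may assume $z\ne a$. Put $r=|a-\xi|$, and let $\eta$ be a point of $\partial\Omega'$ nearest to $f(z)$. For $w$ in the disk $B(a,r)\subset\Omega$, \eqref{eq:density} gives
\begin{equation}\label{eq:touch}
|f'(w)|\,(r-|w-a|)\le|f'(w)|\,\delta_\Omega(w)=\delta_{\Omega'}(f(w))\le|f(w)-\eta|.
\end{equation}
At $w=z$ both inequalities are equalities: the first because $r-|z-a|=|z-\xi|\ge\delta_\Omega(z)$, the second by the choice of $\eta$. The two outer expressions are smooth and positive near $z$. The difference of their logarithms has a minimum at $z$, so these logarithms have the same gradient there. The gradient of $\log(r-|w-a|)$ at $z$ is $(z-\xi)/|z-\xi|^2$. Taking conjugates, we get
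\[
\frac{f''(z)}{f'(z)}+\frac1{z-\xi}=\frac{f'(z)}{f(z)-\eta}.
\]
By the equality in \eqref{eq:touch}, the right side has modulus $1/|z-\xi|$. Multiply by $2(z-\xi)f'(z)/f''(z)$ and take moduli. The result is
\[
|\Pi(z)-(2\xi-z)|=|\Pi(z)-z|.
\]
Thus $\Pi(z)$ lies on the perpendicular bisector of $z$ and $2\xi-z$, which is $T$.
\end{proof}

\section{Classification of the maps and the domains}\label{sec:classification}

\begin{lemma}\label{lem:affine}
If $f''\not\equiv0$, there are $c=1+i\sigma$, with $\sigma\in\R$, and $p\notin\Omega$ such that
\begin{equation}\label{eq:ode}
c(z-p)f''(z)=-2f'(z)\qquad(z\in\Omega).
\end{equation}
Moreover, $(a-\xi)\cdot c(\xi-p)=0$ whenever $a\in\Omega$ and $\xi\in\partial\Omega$ is nearest to $a$.
\end{lemma}

\begin{proof}
Let $a\in G$. By Lemma~\ref{lem:tangent}, $\Pi$ maps a short segment issuing from $a$ into a line perpendicular to that segment. Hence $\Pi'(a)$ is purely imaginary. The set $G$ is connected, since the zeros of $f''$ are isolated. By the open mapping theorem, $\Pi'$ is a constant $-i\sigma$. Therefore
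\[
\Pi(z)=z-c(z-p)
\]
for some $p\in\C$. This is \eqref{eq:ode} on $G$, and by continuity \eqref{eq:ode} holds on $\Omega$. As $f'$ has no zeros, $p\notin\Omega$ and $G=\Omega$. Finally, letting $z\to\xi$ in Lemma~\ref{lem:tangent} gives $\xi-c(\xi-p)\in T$, which is the last assertion.
\end{proof}

The next lemma is the case of a linear vector field in Bony's invariance theorem \cite{Bon69}; see also \cite{Bre70,Red72}. We prove it directly. The penalty term in the proof, like the comparison with smooth functions in \eqref{eq:touch}, is a standard device in the theory of viscosity solutions \cite{CIL92}.

\begin{lemma}\label{lem:invariance}
Let $K\subset\C$ be closed and nonempty, and let $c\in\C$. Suppose that $(a-\xi)\cdot c\xi=0$ whenever $a\in\C$ and $\xi$ is a point of $K$ nearest to $a$. Then $e^{c\tau}K=K$ for all $\tau\in\R$.
\end{lemma}

\begin{proof}
Let $z=e^{c\tau}b$ with $b\in K$, and let $\eps>0$. The function
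\[
\Psi(t,\xi)=|z-e^{ct}\xi|^2+\eps t^2\qquad(t\in\R,\ \xi\in K)
\]
has compact sublevel sets, so it attains its minimum at some $(t,\xi)$. Then $\xi$ is a point of $K$ nearest to $a=e^{-ct}z$, and
\[
0=\partial_t\Psi(t,\xi)=-2|e^{ct}|^2\,(a-\xi)\cdot c\xi+2\eps t=2\eps t.
\]
So $t=0$, and $\dist(z,K)^2\le\Psi(0,\xi)\le\Psi(\tau,b)=\eps\tau^2$. Letting $\eps\to0$ gives $z\in K$. Thus $e^{c\tau}K\subset K$, and the same inclusion for $-\tau$ gives equality.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:MO} we may take $f$ holomorphic. If $f''\equiv0$, we are in case (1). Otherwise apply Lemma~\ref{lem:affine}, and translate so that $p=0$. The set $K=\C\setminus\Omega$ satisfies the hypothesis of Lemma~\ref{lem:invariance}, which is trivial for $a\in K$. Hence $e^{ct}\Omega=\Omega$ for all real $t$. Since $0\notin\Omega$, letting $t\to-\infty$ shows that $0\in\partial\Omega$.

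Let $U$ be a component of $\exp^{-1}(\Omega)$. By path lifting, $\exp U=\Omega$. The domain $U$ is a union of lines parallel to $c$, so
\[
U=\{x+iy:y-\sigma x\in I\}
\]
for an open interval $I$, possibly unbounded. By \eqref{eq:ode}, the function $g(w)=f(e^w)$ satisfies $g''/g'=1-2/c=\lambda_\sigma$ on $U$. Therefore
\begin{equation}\label{eq:solution}
f(e^w)=B+Ae^{\lambda_\sigma w}\qquad(w\in U)
\end{equation}
with $A\ne0$.

If $I$ has length at most $2\pi$, then $U=U_{\sigma,\theta,\alpha}$ and $\Omega=D_{\sigma,\theta,\alpha}$ for some $\theta,\alpha$. Since $\lambda_0=-1$, \eqref{eq:solution} is case (2) when $\sigma=0$ and case (3) when $\sigma\neq0$. If $I$ is longer, then $\Omega=\exp U=\C\setminus\{0\}$, and so $U=\C$. Now \eqref{eq:solution} has period $2\pi i$, so $\lambda_\sigma$ is an integer. As $\operatorname{Im}\lambda_\sigma=2\sigma/(1+\sigma^2)$, we get $\sigma=0$, and we are again in case (2).

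The cases are mutually exclusive. Indeed, $f''/f'$ vanishes in case (1). In cases (2) and (3) it equals $-2/((1+i\sigma)(z-p))$, with $\sigma=0$ and $\sigma\ne0$ respectively, and this function determines $\sigma$.

For the converse, similarities are isometries, and $1/z$ preserves the length element $|dz|/|z|$ of $\C\setminus\{0\}$. It remains to treat $F=\exp(\lambda_\sigma L)$ on $D$, where we drop the indices from $U,D,L$ and allow every real $\sigma$. Put $c=1+i\sigma$. The exponential pulls the quasihyperbolic length element of $D$ back to
\[
\mu(w)\,|dw|,\qquad\mu(w)=\frac{|e^w|}{\delta_D(e^w)}\qquad(w\in U).
\]
The similarities $z\mapsto e^{ct}z$, $t\in\R$, map $D$ onto itself, so $\mu$ is constant on lines parallel to $c$. Since $\lambda_\sigma=-\overline c/c$, the map $R(w)=\overline{\lambda_\sigma w}$ satisfies $R(c\zeta)=-c\overline\zeta$. Thus $R$ is a Euclidean reflection that carries each line parallel to $c$ onto itself. It therefore preserves $U$ and $\mu(w)|dw|$. Hence $\overline F=\exp\circ R\circ L$ is a quasihyperbolic isometry of $D$ onto itself, and $F$ is an isometry onto its image.
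\end{proof}

\subsection{Higher dimensions}
The following observation is not needed for Theorem~\ref{thm:main}.

\begin{remark}
The same argument recovers Richard's theorem \cite[Theorem 7.1.5]{R19} that if $J(x)=x/|x|^2$ is a quasihyperbolic isometry of a domain $\Omega\subset\R^n\setminus\{0\}$ onto its image, then $\Omega$ is a cone with vertex $0$. Indeed, \eqref{eq:touch} holds with $J(w)$ and $|w|^{-2}$ in place of $f(w)$ and $|f'(w)|$. Put $v=z-\xi$. Comparing the lengths of the two logarithmic gradients at $z$ gives
\[
\left|\frac{v}{|v|^2}-\frac{2z}{|z|^2}\right|=\frac1{|v|}.
\]
After squaring, this reads $v\cdot z=|v|^2$, that is, $v\cdot\xi=0$. So $(a-\xi)\cdot\xi=0$. For $c=1$ the proof of Lemma~\ref{lem:invariance} is valid word for word in $\R^n$, and it gives $t\Omega=\Omega$ for all $t>0$.
\end{remark}

\end{document}
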